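\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\om}{\omega}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\id}{id}

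\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Centralizers of complexity one actions]{Centralizers of Hamiltonian torus actions\\ of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type, as a topological group, of the group of equivariant symplectomorphisms of any closed symplectic $2n$-manifold with an effective Hamiltonian action of a torus of dimension $n-1$. Its classifying space is a homotopy quotient of a space of paintings, in the sense of Karshon and Tolman, whose definition we extend to actions that are not tall. For an arbitrary Hamiltonian circle action on a closed $4$-manifold, this space reduces to the configuration space of an interval graph read from Karshon's labelled graph. The identity component of the centralizer is then equivalent to a compact Lie group or to an explicit product of circles and copies of $\Omega S^3$. In dimension $2n$ we exhibit a centralizer equivalent to $T^n\times\Omega^{n-1}S^2$. The proofs use local normal forms and a local-to-global argument over the moment polytope.
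\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\it Background.} Let a torus $T$ act effectively and in a Hamiltonian fashion on a closed connected symplectic manifold $(M^{2n},\om)$. The centralizer of $T$ in $\Symp(M,\om)$ is the group $G=\Symp^T(M,\om)$ of equivariant symplectomorphisms, with the $C^\infty$ topology. How much can be said about $G$ depends on the \emph{complexity} $n-\dim T$. In complexity zero, $G$ retracts onto $T$, see \cite{Pi} and \cite[Section 2.1]{CP}. In complexity two, the problem already contains that of understanding $\Symp(W)$ for every closed symplectic $4$-manifold $W$, because this group is a retract of $\Symp^T(W\times N)$ when $N$ is toric.

This leaves complexity one. Such actions were classified by Karshon in dimension four \cite{Ka}, and by Karshon and Tolman in all dimensions when the action is \emph{tall}, meaning that no reduced space is a point \cite{KT1,KT2,KT3}. The introduction of \cite{KT1} asks for a description of their automorphisms. Chakravarthy and Pinsonnault \cite{CP} found the homotopy type of $G$ for circle actions on $S^2\times S^2$ and $\CP^2\#\overline{\CP^2}$. It is that of a compact Lie group, or of a homotopy pushout $T^2\leftarrow S^1\to T^2$, whose underlying space is $\Omega S^3\times(S^1)^3$. Their proof adapts the $J$-holomorphic methods of \cite{AM,AG}, and it extends to many finite cyclic groups \cite{CP2}. They also suggest that moment map techniques should be enough for circle actions. Connectedness questions for other circle actions on $4$-manifolds are considered in work of Chakravarthy, Chiang, Kessler and Pinsonnault \cite{Ke}. We know of no earlier computation of the homotopy type of $G$ for general circle actions on $4$-manifolds, or for general complexity one actions in higher dimensions.

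\medskip
{\it Main results.} Our main result, Theorem~\ref{thm:main}, covers all complexity one actions in all dimensions, whether tall or not. It states that
\[
BG\simeq E(K\times A)\times_{K\times A}\cP_M .
\]
Here $K$ is the automorphism group of the normal data of an extremal fixed component, and $A$ is a finite group. The space $\cP_M$ consists of maps from a labelled polyhedron $S$, the \emph{skeleton}, to a closed surface $\Sigma$, the generic reduced space. For tall actions these maps are the paintings of \cite{KT2}, whose homotopy classes enter the classification. Thus the higher homotopy of the same space governs the automorphisms. We derive three consequences.

\begin{enumerate}
\item For a circle action on a $4$-manifold, $\cP_M$ is equivalent to a finite dimensional configuration space attached to an interval graph $\Gamma$ (Theorem~\ref{thm:four}). Suppose $\Sigma$ is a sphere and $\Gamma$ has $c\geq1$ components, of which $r$ are trees. Then the identity component of $G$ satisfies
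\[
G_0\simeq (S^1)^{r+1}\times(\Omega S^3)^{c-1}.
\]
We also compute $\pi_0G$, which may be infinite (Theorem~\ref{thm:table}). The homotopy types of \cite{CP} are those with $c=r\leq2$.
\item In any dimension, if $\Sigma$ has positive genus, then $T\hookrightarrow G_0$ is an equivalence, with one explicit exception in genus one (Theorem~\ref{thm:genus}).
\item For each $n\geq2$ there is an action in dimension $2n$ with $G\simeq T^n\times\Omega^{n-1}S^2$ (Theorem~\ref{thm:loops}). Hence every homotopy group of $S^2$ occurs as a group $\pi_0G$.
\end{enumerate}

Several ideas come from earlier work. We take from \cite{KT1,KT2} the replacement of symplectomorphisms by diffeomorphisms preserving the moment map, the defining monomial of a tall model, and the notions of skeleton and painting. The passage to the quotient follows the approach of Haefliger and Salem \cite{HS}. The local-to-global principle is an instance of Gromov's theory of flexible sheaves \cite{Gr}. For actions that are not tall, the quotient $M/T$ is described in \cite{KT4}; see also \cite{Liu} for skeletons of a class of such actions. What we need in addition is to replace each one-point reduced space by a sphere on which $G$ acts, and to mark this sphere by points that need not be limits of exceptional orbits.

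\medskip
{\it Organization of the paper.} Section~\ref{sec:local} recalls the local models and linearizes their automorphisms. Section~\ref{sec:bundle} constructs a surface bundle $X$ over the moment polytope, and the skeleton $S\subset X$. Section~\ref{sec:action} compares $G$ with the group of fibrewise homeomorphisms of $(X,S)$. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:four} treats dimension four. The appendix contains the homotopy theoretic lemmas.

\section{Hamiltonian torus actions of complexity one}\label{sec:local}

\subsection{Preliminaries}
From now on $\dim T=n-1\geq1$. Write $\Lambda=\pi_1T$, let $\Phi:M\to\ft^*$ be a moment map, and let $\Delta=\Phi(M)$. This is a convex polytope, and $\Phi:M\to\Delta$ is open with connected fibres \cite[Section 2]{KT1}. Neighbourhoods of subsets of $\Delta$ are taken in $\Delta$. A \emph{$\Phi$-diffeomorphism} is an equivariant diffeomorphism that preserves orientations and moment maps. Every $g\in G$ is one, since $\Phi\circ g-\Phi$ is constant and has mean zero.

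The symbol $\simeq$ and the word \emph{equivalence} mean weak homotopy equivalence, and $W_{hL}=EL\times_LW$. Groups of germs are regarded as simplicial groups. A $k$-simplex is the germ of a family parametrized by the standard simplex $\sigma^k$ and defined on a common neighbourhood. Families of smooth maps are smooth, and families of homeomorphisms are continuous. A topological group is identified with its singular complex. For Fr\'echet Lie groups such as $G$, smooth approximation lets us use smooth simplices only. A \emph{fibration} of simplicial groups is a Kan fibration; every surjective homomorphism is one.

We use two groups of classical results.

\begin{thm}[Schwarz \cite{Sc}, Po\'enaru \cite{Po}]\label{thm:SP}
Let $V,W$ be real representations of a compact Lie group. Every smooth invariant function on $V$ is a smooth function of generators of the invariant polynomials. Every smooth equivariant map $V\to W$ is a finite sum of polynomial equivariant maps multiplied by smooth invariant functions.
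\end{thm}

By means of invariant cutoffs, this applies near any orbit. It also applies to families: extend past the boundary of $\sigma^k$, average, and treat the parameters as a trivial summand of $V$.

\begin{thm}[\cite{Sm,EE,ES,Ep,Ha}]\label{thm:surfaces}
Let $\Sigma$ be a closed connected oriented surface with finitely many marked points, each with a centred local coordinate. The orientation preserving diffeomorphisms that are rotations near the marked points include, by an equivalence, into the group of orientation preserving homeomorphisms fixing these points. For the sphere with no marked points or with two, the latter group is equivalent to $\SO(3)$ or $\SO(2)$ respectively. In positive genus its identity component is contractible, except for the unmarked torus, where it is equivalent to the group of translations.
\end{thm}

\subsection{Local models}
Let $O\subset\Phi^{-1}(\alpha)$ be an orbit whose stabilizer $H$ has dimension $h$. The \emph{label} of $O$ consists of $H$ and the isomorphism class of its symplectic slice representation $V=\ker d\Phi/TO$. We can identify $V$ with $\C^{h+1}$ so that
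\[
H=\{\lambda\in(S^1)^{h+1}\mid \lambda^\xi=1\}
\]
for a nonzero $\xi=(\xi_0,\dots,\xi_h)\in\Z^{h+1}$, which is unique up to sign and order. By the local normal form theorem \cite[Section 2]{KT1}, a neighbourhood of $O$ is isomorphic to a neighbourhood of the central orbit in
\[
Y=T\times_H\C^{h+1}\times\fh^0,\qquad \Phi[t,z,\nu]=\alpha+\Phi_H(z)+\nu,\qquad \Phi_H(z)=\tfrac12\sum|z_j|^2\eta_j .
\]
Here $\ft^*=\fh^*\oplus\fh^0$ by means of a fixed inner product. Up to scale, the only linear relation among the weights $\eta_j$ is $\sum\xi_j\eta_j=0$. So in the variables $x_j=|z_j|^2$, the levels of $\Phi_H$ are the intersections of the lines $x+\R\xi$ with the closed positive orthant. Put $|\xi|=\sum|\xi_j|$.

If $\xi$ has entries of both signs, $O$ is \emph{short}. Then $\Phi$ is proper on $Y$, and its level $\alpha$ is the central orbit. By connectedness, $O$ is the whole of $\Phi^{-1}(\alpha)$ in $M$, and the model describes $\Phi^{-1}(U)$ for some neighbourhood $U$ of $\alpha$. Otherwise $O$ is \emph{tall}, and we take $\xi\geq0$. A tall orbit is \emph{ordinary} if $|\xi|=1$, and \emph{exceptional} if $|\xi|\geq2$. We call $\alpha$ short or tall according to the orbits above it.

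Consider a point $[t,z,\nu]$ of $Y$ and let $Z=\{j\mid z_j=0\}$. Its stabilizer is $H_Z=H\cap(S^1)^Z$. The slice contains $\C^Z$, and counting dimensions gives
\begin{equation}\label{eq:nearby}
\begin{array}{l}
\text{if $\xi|_Z\neq0$, the slice is $\C^Z$ and its vector is $\xi|_Z$;}\\
\text{if $\xi|_Z=0$, the orbit is ordinary.}
\end{array}
\end{equation}
In particular, the tall values are open and dense in $\Delta$.

\subsection{Linearization at an orbit}
Let $L$ be the group of orientation preserving real linear automorphisms of $V$ that commute with $H$ and preserve $\Phi_H$. Let $\U(V)^H\subset L$ be the unitary centralizer of $H$, and put $K_O=T\times_H\U(V)^H$. This group acts on $Y$. The characters of $H$ on the coordinates $i\neq j$ agree only if $\xi=\pm(e_i-e_j)$. In that case $K_O/T=\PU(2)$. In all other cases $K_O$ is a torus of dimension $n$, and $\lambda^\xi$ identifies $K_O/T$ with $S^1$.

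\begin{lemma}\label{lem:labels}
$\Phi$-diffeomorphisms preserve the labels of orbits and the orientations of slices. The group $L$ retracts onto $\U(V)^H$ by polar decomposition, and equals it if $O$ is short.
\end{lemma}

\begin{proof}
The derivative of a $\Phi$-diffeomorphism is the identity on $TO=\ft/\fh$ and on $TM/\ker d\Phi=\fh^0$. It therefore induces an orientation preserving $H$-isomorphism $B$ of slices. Comparing Hessians shows that $B$ preserves $\Phi_H$, hence the bilinear forms $\om(\zeta\,\cdot,\cdot)$ for $\zeta\in\fh$. Split $V=V_0\oplus V_1$, where $V_0$ is the zero weight space, of real dimension $0$ or $2$. A generic $\zeta$ is invertible on $V_1$, so $B$ is symplectic on $V_1$. Hence $B$ preserves the orientation of $V_0$, and becomes symplectic after a positive rescaling of $V_0$. This proves the first assertion. It also shows that $L$ is the product of $\Sp(V)^H$ and these rescalings, which gives the retraction.

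If $O$ is short, no vector $e_i+e_j$ lies in $\Z\xi$. So $V$ and $\overline V$ have no character in common, and every equivariant real linear map is complex linear. As $V_0=0$, we get $L=\U(V)^H$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\cG_O$ be the group of germs at $O$ of $\Phi$-diffeomorphisms preserving $O$. The inclusion $K_O\hookrightarrow\cG_O$ is an equivalence.
\end{lemma}

\begin{proof}
Using a local section of $T\to T/H$, such a germ can be written
\begin{equation}\label{eq:germ}
g[t,z,\nu]=[t\,\tau(z,\nu),f(z,\nu),\nu],
\end{equation}
with $\tau$ invariant and $f$ equivariant under $H$, and $f(0,0)=0$. The dilation $\delta_s[t,z,\nu]=[t,sz,s^2\nu]$ multiplies $\Phi-\alpha$ by $s^2$. The $\Phi$-diffeomorphisms
\[
\delta_s^{-1}g\,\delta_s[t,z,\nu]=[t\,\tau(sz,s^2\nu),\,s^{-1}f(sz,s^2\nu),\,\nu]
\]
extend smoothly to $s=0$, also in families. This is a deformation retraction of $\cG_O$ onto $T\times_HL$, and Lemma~\ref{lem:labels} finishes the proof.
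\end{proof}

\section{The bundle of reduced surfaces}\label{sec:bundle}

\subsection{Tall levels}
The model at an ordinary orbit is $\C\times N$, where $N=T\times_H\C^h\times\fh^0$ and $H=(S^1)^h$. Since $\Phi$ is open onto $\Delta$, the cone $\Phi(N)$ is the tangent cone of $\Delta$ at $\alpha$. This cone determines $N$, so all ordinary orbits of a given level have the same model.

\begin{lemma}\label{lem:ordinary}
A $\Phi$-diffeomorphism between invariant open subsets of $\C\times N$ has the form
\[
(w,y)\mapsto\big(f(w,\Phi(y)),\ \tau(w,\Phi(y))\cdot y\big)
\]
for unique smooth maps $f$ and $\tau$ with values in $\C$ and $T$. The same holds in families.
\end{lemma}

\begin{proof}
Split $T=T'\times H$, so that $N=T'\times\C^h\times\fh^0$. The $\C$-component of the map is invariant, and its $T'$-component is $t'$ times an invariant. By Theorem~\ref{thm:SP}, its $z_j$-component is $u_jz_j$ with $u_j$ smooth and invariant. Since $\Phi$ determines $\nu$ and each $|z_j|$, the map fixes $\nu$, and $|u_j|=1$. By Theorem~\ref{thm:SP} again, invariant functions are smooth in $(w,\Phi)$. Uniqueness holds because free orbits are dense.
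\end{proof}

Thus the charts $(\Phi,w)$ make $M/T$ a manifold with corners near the ordinary orbits of level $\alpha$. The maps $\tau$ arising from changes of chart are the transition functions of a smooth principal $T$-bundle $Q$ over this manifold. Over it, $\Phi$-diffeomorphisms are the same thing as isomorphisms of $Q$ that cover diffeomorphisms preserving $\Phi$ and the orientation.

For any tall model put $P[t,z,\nu]=z^\xi$. Along each ray in which a line $x+\R\xi$ meets the orthant, $|P|$ increases strictly from $0$ to $\infty$, and
\[
(\Phi,P):Y/T\to\Phi(Y)\times\C
\]
is a homeomorphism \cite{KT1}. The torus $K_O$ acts on $P$ by rotations, with kernel $T$. By \eqref{eq:nearby}, all exceptional orbits lie in $\{P=0\}$. So a tall level of $M$ contains finitely many exceptional orbits $O_1,\dots,O_m$. We choose a model at each $O_i$, with monomial $P_i$, using the same model for orbits with the same label.

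\begin{lemma}\label{lem:tall}
For a small convex neighbourhood $U$ of a tall value $\alpha$, there are a closed surface $\Sigma$ and a homeomorphism $\Phi^{-1}(U)/T\cong U\times\Sigma$ over $U$ with two properties. It is given by $(\Phi,P_i)$ near each $O_i$, and it is a diffeomorphism near each ordinary orbit of level $\alpha$.
\end{lemma}

\begin{proof}
On $\{P\neq0\}$, the derivative of $\log|P|^2=\sum\xi_j\log x_j$ in the direction $\xi$ is $\sum_{\xi_j>0}\xi_j^2/x_j>0$. So $x$ and $\nu$ are smooth functions of $(\Phi,P)$ there. The invariant polynomials are generated by $x,\nu,P,\overline P$. By Theorem~\ref{thm:SP}, the charts $(\Phi,P_i)$ are therefore smoothly compatible with the ordinary charts where $P_i\neq0$.

For small $U$, we can cover $\Phi^{-1}(U)/T$ by finitely many product charts $U\times(\text{disc})$ of these two kinds. We can also arrange that $\{|P_i|\leq\epsilon\}$ meets no chart other than the one at $O_i$. Patch the product connections of the charts by a partition of unity. Parallel transport along the rays from $\alpha$ gives the required trivialization.
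\end{proof}

\subsection{Short levels}
In a short model, let $I_\pm=\{j\mid\pm\xi_j>0\}$ and define
\[
r_\pm(z)=\Big(\min_{j\in I_\pm}\frac{|z_j|}{\sqrt{|\xi_j|}}\Big)\prod_{j\in I_\pm}\Big(\frac{z_j}{|z_j|}\Big)^{|\xi_j|},
\]
with value $0$ when the minimum vanishes. The map $r=(r_+,r_-)$ is Lipschitz, since the derivative of $z_j/|z_j|$ has size $1/|z_j|$. By \eqref{eq:nearby}, it vanishes exactly on the short orbits. On the other orbits, $R=[r_+:r_-]\in\CP^1$ is well defined.

The line $x+\R\xi$ meets the orthant in a segment, and $|r_+|^2$ and $|r_-|^2$ are the parameter distances from $x$ to its ends. So $\Phi$ and $|r_+/r_-|$ determine $(x,\nu)$. The orbits above $(x,\nu)$ are parametrized by the argument of $r_+/r_-$ if $r_+r_-\neq0$, and there is only one otherwise. Therefore, over the tall values, $(\Phi,R)$ is a proper continuous bijection, hence a homeomorphism, from $Y/T$ to $\Phi(Y)\times\CP^1$.

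\begin{lemma}\label{lem:short}
Let $g_p$ be a smooth family of $\Phi$-diffeomorphisms between the preimages of an open set $U\subset\Delta$ in two short models. The maps induced over the tall values extend uniquely to a continuous family of homeomorphisms of $U\times\CP^1$. If the two models coincide and are centred at $\alpha\in U$, then $g_p$ acts on $\{\alpha\}\times\CP^1$ by the image of its linearization in $K_O/T\subset\PU(2)$.
\end{lemma}

\begin{proof}
The tall values are dense. So it suffices to show that the induced maps have a limit, jointly in $p$, at each point over a short value. The same argument then applies to $g_p^{-1}$.

We first show that $R$ does not change when the model is recentred. Consider a short orbit of $Y$ with zero set $Z$. Since $\xi|_Z\neq0$, the projection $H\to(S^1)^{Z^c}$ is onto, with kernel $H_Z$. Near this orbit we may therefore normalize $z_j>0$ for $j\notin Z$. The linear map
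\[
\big((x_j)_{j\notin Z},\nu\big)\mapsto\tfrac12\sum_{j\notin Z}x_j\eta_j+\nu
\]
is injective, and by dimension it is an isomorphism onto $\fh_Z^0$. Hence retaining $(t,z|_Z)$ and $\Phi$ defines a $\Phi$-diffeomorphism onto a neighbourhood of the central orbit in the model of $\xi|_Z$. It preserves $R$, because near the orbit the minima defining $r_\pm$ are attained in $Z$.

Changing the sign of $\xi$ only exchanges $r_+$ and $r_-$. By Lemma~\ref{lem:labels}, we may thus assume that the two models coincide and that the limit is taken at the central orbit. Write $g_p$ as in \eqref{eq:germ}, and let $(p,z,\nu)\to(p_*,0,0)$.

Suppose $|\xi|=2$, say $\xi=e_0-e_1$, so that $r=(z_0,z_1)$. The locus $r=0$ is the fixed set of a circle in $H$, so $r\circ f$ vanishes on it. Hence $r\circ f=(B+o(1))\,r$, and $B\in\U(2)$ by Lemma~\ref{lem:labels}. This is the assertion.

Suppose $|\xi|\geq3$. The linearization at $p_*$ is then some $\lambda\in(S^1)^{h+1}$. Let $j\in I_+$. By Theorem~\ref{thm:SP}, $f_j$ is a finite combination, with smooth invariant coefficients, of monomials $z^a\bar z^b$ with $a-b=e_j+k\xi$ and $k\in\Z$. When $k=0$, the monomial is $z_j$ times an invariant. When $k\neq0$, it has degree at least $|\xi|-1\geq2$ and contains $z_i$ or $\bar z_i$ for every $i\in I_-$. It is then $O(|z|\,|r_-|)$. The case $j\in I_-$ is symmetric. So
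\[
f_j=u_jz_j+O(|z|\,|r|),\qquad u_j\to\lambda_j\qquad(j\in I_+\cup I_-).
\]
Since $r$ is Lipschitz, it follows that
\[
r_\pm\circ f=r_\pm(uz)+o(|r|)=\Big(\prod_{j\in I_\pm}\lambda_j^{|\xi_j|}\Big)r_\pm+o(|r|).
\]
Thus the limit exists and is the rotation by $\lambda^\xi$.
\end{proof}

\subsection{The skeleton}
By Lemma~\ref{lem:short}, the charts $U\times\CP^1$ at the short values can be glued to the part of $M/T$ lying over the tall values. By Lemma~\ref{lem:tall}, the result is a locally trivial bundle
\[
\pi:X\to\Delta .
\]
It is trivial, since $\Delta$ is contractible. Its fibre $\Sigma$ is a closed connected surface, oriented by the reduced symplectic forms. The \emph{genus} of the action is that of $\Sigma$; it is zero if there is a short value. Collapsing the fibres over the short values gives back $M/T$, in agreement with \cite{KT4}.

\begin{defn}
The \emph{skeleton} $S\subset X$ consists of the following labelled points.
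\begin{itemize}
\item The exceptional orbits, with their labels.
\item For each short orbit with $|\xi|\geq3$, the two \emph{poles} $r_+=0$ and $r_-=0$ of the corresponding fibre. The pole $r_\pm=0$ is labelled by the label of the orbit together with the set of characters indexed by $I_\pm$.
\end{itemize}
We write $X_\alpha$ and $S_\alpha$ for the fibres over $\alpha$. We write $\Homeo(X_\alpha,S_\alpha)$ for the group of orientation preserving homeomorphisms of $X_\alpha$ that preserve $S_\alpha$ and its labels.
\end{defn}

The two poles of a fibre have different labels. By Lemmas~\ref{lem:labels} and~\ref{lem:short}, $\Phi$-diffeomorphisms act on $X$, preserving $S$, its labels, and the orientations of the fibres.

\begin{prop}\label{prop:cones}
Let $\alpha\in\Delta$ and $S_\alpha=\{s_1,\dots,s_m\}$. Over a small convex neighbourhood $U$ of $\alpha$, in the trivializations above,
\[
S|_U=\bigsqcup_i\,(C_i\cap U)\times\{s_i\},
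\]
where $C_i$ is a finite union of closed polyhedral cones with vertex $\alpha$. The labels are constant along open rays from $\alpha$, and the labelled set $C_i$ depends only on the label of $s_i$.
\end{prop}

\begin{proof}
Apply \eqref{eq:nearby}. At a tall value, $C_i$ is the moment image of the set where $\sum_{j\in Z}\xi_j\geq2$ in the model of $s_i$. At a short value, put $d_\pm=\sum_{j\in Z\cap I_\pm}|\xi_j|$. The cone along the pole $r_\pm=0$ is the moment image of the set where $d_\pm\geq1$ and $\max(d_+,d_-)\geq2$. This set is empty if $|\xi|=2$, and contains the central orbit otherwise. The assertions on labels follow using the dilations $\delta_s$.
\end{proof}

Let $A$ be the group of homeomorphisms of $S$ that preserve $\pi$ and the labels. Over a set $U$ as above, such a homeomorphism is determined by its action on $S_\alpha$. As $\Delta$ is compact, $A$ is finite.

\section{Action of $\Symp^T(M,\om)$ on the bundle of reduced surfaces}\label{sec:action}

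For a nonempty compact convex set $E\subset\Delta$, we define three groups of germs, letting $U$ shrink to $E$:
\begin{itemize}
\item $\cG(E)$, the $\Phi$-diffeomorphisms of $\Phi^{-1}(U)$;
\item $\cT(E)$, the smooth invariant maps $\tau:\Phi^{-1}(U)\to T$;
\item $\cH(E)$, the homeomorphisms of $X|_U$ that restrict to an element of $\Homeo(X_u,S_u)$ for each $u\in U$.
\end{itemize}
The formula $y\mapsto\tau(y)\cdot y$ makes $\cT(E)$ a normal subgroup of $\cG(E)$ that acts trivially on $X$. We write $\overline\cG=\cG/\cT$. This section proves that $G\to\cG(\Delta)$ and $\overline\cG\to\cH$ are equivalences.

\subsection{Removing the symplectic form}
The following is a version with parameters of \cite[Proposition 3.3]{KT1}.

\begin{prop}\label{prop:moser}
The inclusion $G\hookrightarrow\cG(\Delta)$ is an equivalence.
\end{prop}

\begin{proof}
Let $g$ be a $\Phi$-diffeomorphism of $M$, and put $\beta=g^*\om-\om$ and $\om_t=\om+t\beta$. The form $\beta$ is closed and invariant, and $\iota_\zeta\beta=0$ for $\zeta\in\ft$. Since orbits are isotropic, the contraction of $\om^k\wedge\beta^{n-k}$ with the $n-1$ vector fields of a basis of $\ft$ vanishes for $k\leq n-2$. These top degree forms thus vanish on the free orbits, and so everywhere. Hence $\om_t^n=(1-t)\,\om^n+t\,g^*\om^n$, and $\om_t$ is symplectic for $t\in[0,1]$.

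In the Cartan model, $\beta$ defines a class in $H^2_T(M;\R)$. By the local models, a fixed component that is not a point is a surface $F$ of ordinary orbits, and it is open and closed in its level. So $F$ is an entire level and $g(F)=F$. By Lemma~\ref{lem:labels}, $g$ preserves the orientation of $F$, so $\int_F\beta=0$. The restriction $H^*_T(M;\R)\to H^*_T(M^T;\R)$ is injective \cite{Ki}. Therefore $\beta$ is exact.

Let $\gamma$ be the coexact primitive of $\beta$ for a fixed invariant metric. It is invariant, so $d\iota_\zeta\gamma=-\iota_\zeta\beta=0$. Evaluating at a fixed point gives $\iota_\zeta\gamma=0$. The vector field defined by $\iota_{W_t}\om_t=-\gamma$ is therefore invariant and annihilates $\Phi$. Its flow $\psi_t$ satisfies $\psi_t^*\om_t=\om$. The path $g\psi_t$ ends in $G$, depends smoothly on $g$, and is constant when $g\in G$.
\end{proof}

\subsection{The restriction fibrations}

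\begin{lemma}\label{lem:flexible}
We have $\cT(E)\simeq T\times H^1(\Sigma;\Lambda)$, and the restriction maps of $\cT$ are surjective equivalences. Moreover, $\overline\cG$ and $\cH$ are flexible in the sense of Definition~\ref{def:flexible}.
\end{lemma}

\begin{proof}
Conditions (b) and (c) of the definition hold for $\cG$, $\cT$ and $\cH$, since these consist of germs of sections of sheaves. For (a) we apply Lemma~\ref{lem:kan}. Let $g_p$ be a family over a neighbourhood $U$ of $E$, equal to the identity at the initial vertex $p_0$. Choose a smooth function $\rho:\Delta\to[0,1]$ supported in $U$ and equal to $1$ near $E$. Use $g_{p_0+\rho(u)(p-p_0)}$ over each $u\in U$, and the identity elsewhere. In all three cases this extends the germ over $\Delta$.

Take $U$ convex. An invariant map $\Phi^{-1}(U)\to T$ gives a class in $H^1(X|_U;\Lambda)=H^1(\Sigma;\Lambda)$. If this class vanishes, the map lifts to $\ft$ on $X|_U$. The lift is constant on the collapsed spheres, so it descends. Every class occurs, by smooth approximation and averaging, because $X=M/T$ in positive genus. We obtain an exact sequence
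\begin{equation}\label{eq:gauge}
0\to\Lambda\to\{\text{invariant $\ft$-valued germs}\}\to\cT(E)\to H^1(\Sigma;\Lambda)\to0 .
\end{equation}
The vector space of $\ft$-valued germs is contractible. This gives the homotopy type of $\cT(E)$ and shows that the restriction maps are equivalences. Being fibrations, they are onto.

This surjectivity implies that (b) passes to the quotient $\overline\cG$. Condition (c) and the hypothesis of Lemma~\ref{lem:kan} pass to the quotient directly.
\end{proof}

\subsection{Germs along a single level}

\begin{lemma}\label{lem:Hstalk}
The restriction $\cH(\alpha)\to\Homeo(X_\alpha,S_\alpha)$ is a surjective equivalence.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cones} and continuity, $\cH(\alpha)$ consists of the germs of continuous maps $u\mapsto h_u\in\Homeo^+(X_\alpha)$ such that $h_\alpha\in\Homeo(X_\alpha,S_\alpha)$ and $h_u(s_i)=h_\alpha(s_i)$ for $u\in C_i$. The homotopy $h_{\alpha+t(u-\alpha)}$ retracts this group onto the constant maps.
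\end{proof}

\begin{prop}\label{prop:stalk}
The map $\overline\cG(\alpha)\to\Homeo(X_\alpha,S_\alpha)$ is an equivalence for every $\alpha\in\Delta$.
\end{prop}

\begin{proof}
If $\alpha$ is short, with orbit $O$, then $\cG(\alpha)=\cG_O\simeq K_O$ and $\cT(\alpha)\simeq T$. So $\overline\cG(\alpha)\simeq K_O/T$. This is $\PU(2)$ acting on an unmarked sphere, or $S^1$ rotating a sphere about its two marked poles. Theorem~\ref{thm:surfaces} applies.

Let $\alpha$ be tall, with exceptional orbits $O_1,\dots,O_m$, and use the trivialization of Lemma~\ref{lem:tall}.

\emph{Step 1: linearizing near the exceptional orbits.} We claim that the restriction from $\cG(\alpha)$ to the group of germs of $\Phi$-diffeomorphisms along $\bigcup O_i$ is a fibration. Indeed, let $g_p$ be a family of such germs with $g_{p_0}=\id$. The isotopy $t\mapsto g_{p_0+t(p-p_0)}$ is generated by an invariant vector field that annihilates $\Phi$ and is tangent to each $O_i$. Multiply it by an invariant cutoff equal to $1$ near the $O_i$. The time one map extends the germ of $g_p$, and Lemma~\ref{lem:kan} proves the claim.

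Let $\cG_\lin\subset\cG(\alpha)$ consist of the germs that, in the chosen models, are given near each $O_i$ by an element of the torus $K_{O_i}$. They are allowed to permute orbits with equal labels. By the claim and Lemma~\ref{lem:linear}, the inclusion $\cG_\lin\hookrightarrow\cG(\alpha)$ is the pullback of an equivalence along a fibration. So it is an equivalence.

\emph{Step 2: passing to the quotient.} Let $\cD$ be the group of germs at $\alpha$ of smooth maps $u\mapsto d_u\in\Diff^+(\Sigma)$ with the following property. There is a label preserving permutation $\kappa$ such that, near each $(\alpha,s_i)$, we have $P_{\kappa(i)}\circ d_u=c_iP_i$ with $c_i\in S^1$ independent of $u$. Radial contraction in $u$ and Theorem~\ref{thm:surfaces} show that $\cD\to\Homeo(X_\alpha,S_\alpha)$ is an equivalence, since every such $\kappa$ is realized in both groups. By Lemma~\ref{lem:ordinary}, there is a homomorphism $\cG_\lin\to\cD$. We show that it is onto.

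Let $d$ be a $k$-simplex of $\cD$. If $m=0$, the bundles $d^*Q$ and $Q$ over $\sigma^k\times U\times\Sigma$ have the same Chern class, because $d$ preserves orientation. So they are isomorphic, and $d$ lifts.

Suppose $m\geq1$. Lift each $c_i:\sigma^k\to S^1$ to $K_{O_i}$. This defines a lift of $d$ over the discs $\{|P_i|<2\epsilon\}$, for small $\epsilon$ and $U$. Let $\Sigma'$ be the complement of the discs $\{|P_i|<\epsilon\}$. After shrinking $U$, the bundle $Q$ is defined over $U\times\Sigma'$, and it is trivial there. Fix a trivialization. A lift of $d$ over $\Sigma'$ is then a smooth map $\sigma^k\times U\times\Sigma'\to T$, which we have prescribed near $\partial\Sigma'$. It extends if its degrees along the boundary circles add up to zero in $\Lambda$.

To compute these degrees, trivialize $Q$ over each annulus $\{\epsilon\leq|P_i|<2\epsilon\}$, in the same way for equal models. In these trivializations the prescribed lift has degree zero, since $K_{O_i}$ is connected. Let $w_i\in\Lambda$ be the degree of the change to the fixed trivialization. The boundary degrees are then $w_{\kappa(i)}-w_i$, and their sum is zero. So $d$ lifts.

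\emph{Step 3: the kernel.} By Lemma~\ref{lem:ordinary}, the kernel of $\cG_\lin\to\cD$ is the subgroup $\cT_\lin\subset\cT(\alpha)$ of maps that are constant near each $O_i$. It fits into a sequence like \eqref{eq:gauge}, with $\ft$-valued germs that are constant near each $O_i$. Hence $\cT_\lin\hookrightarrow\cT(\alpha)$ is an equivalence. By Step 1 and the five lemma, so is $\cD=\cG_\lin/\cT_\lin\to\overline\cG(\alpha)$. Together with Step 2, this proves the proposition.
\end{proof}

Combining Lemma~\ref{lem:flexible}, Lemma~\ref{lem:Hstalk} and Proposition~\ref{prop:stalk} with Lemma~\ref{lem:global}(1), we obtain the following.

\begin{thm}\label{thm:comparison}
The homomorphism $\overline\cG(E)\to\cH(E)$ is an equivalence for every $E$. In particular, $\cG(E)\to\cH(E)$ is onto on $\pi_0$ and has homotopy fibre $\cT(E)$. \qed
\end{thm}

\section{The homotopy type of the symplectic centralizer}\label{sec:main}

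\subsection{The space of paintings}
Fix a vertex $v$ of $\Delta$, and take $\Sigma=X_v$. The level $\Phi^{-1}(v)$ is a component of $M^T$. We define a group $K$ acting on $\Sigma$ as follows.
\begin{itemize}
\item If $\Phi^{-1}(v)$ is a point, $K$ is the unitary centralizer of $T$ at this point. It is $T^n$ or $\U(2)\times T^{n-2}$.
\item If $\Phi^{-1}(v)$ is a surface, then $S_v=\emptyset$, and $Q_v=Q|_\Sigma$ is the principal $T$-bundle of its normal bundle. Then $K$ is the group of automorphisms of $Q_v$ that cover orientation preserving diffeomorphisms of $\Sigma$.
\end{itemize}
In both cases $K$ and $A$ fix $S_v$ pointwise.

\begin{defn}
A \emph{painting} is a continuous map $f:S\to\Sigma$ that is injective on each $S_\alpha$ and is the inclusion on $S_v$. Let $\cP$ be the space of paintings, with the uniform topology and the action $(k,a)\cdot f=k\circ f\circ a^{-1}$ of $K\times A$. Choose a trivialization $X=\Delta\times\Sigma$ that is the identity over $v$. Its second component restricts to a painting $f_M$. We let $\cP_M$ be the union of the path components of $\cP$ that meet $(K\times A)\cdot f_M$.
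\end{defn}

Any two such trivializations are isotopic, so $\cP_M$ does not depend on the choice. Let $\cB_1$ be the contractible group of continuous maps $h:\Delta\to\Homeo^+(\Sigma)$ with $h_v=\id$. It acts on paintings by $(h\cdot f)(s)=h_{\pi(s)}(f(s))$.

\begin{lemma}\label{lem:sections}
For every painting $f$, the orbit map $\cB_1\to\cP$ has a continuous section near $f$ that sends $f$ to the identity. The same holds for paintings of any union of components of $S$.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $\Sigma$. Consider the Banach space of continuous maps $u\mapsto W_u$ from $\Delta$ to the $C^1$ vector fields on $\Sigma$, with $W_v=0$. The formula $s\mapsto W_{\pi(s)}(f(s))$ defines a bounded linear map to the space of continuous sections of $f^*T\Sigma$ that vanish on $S_v$.

This map is onto. Indeed, over a small closed neighbourhood of $\alpha$, the pieces of $S$ in Proposition~\ref{prop:cones} are sent by $f$ into disjoint coordinate discs. On each piece a given section is an $\R^2$-valued function of $u\in C_i$. Extend it by Tietze's theorem, multiply by a bump function of the disc equal to $1$ on the image of the piece, and sum over $i$. Patch these local solutions by a partition of unity on $\Delta$, in which only the neighbourhood centred at $v$ contributes at $v$.

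A bounded linear surjection of Banach spaces has a continuous right inverse preserving $0$ \cite{BG}. For $f'$ near $f$, apply it to the section $\exp_f^{-1}f'$. This gives a small $W$, and $h_u(y)=\exp_yW_u(y)$ defines an element $h\in\cB_1$ with $h\cdot f=f'$.
\end{proof}

\begin{thm}\label{thm:main}
Let a torus $T$ of dimension $n-1\geq1$ act effectively and in a Hamiltonian fashion on a closed connected symplectic manifold $(M^{2n},\om)$. Then
\[
B\Symp^T(M,\om)\simeq(\cP_M)_{h(K\times A)} .
\]
The projection to $BK\times BA$ corresponds to the actions of $\Symp^T(M,\om)$ on the normal bundle of $\Phi^{-1}(v)$ and on $S$.
\end{thm}

\begin{proof}
The natural homomorphism $\cG(v)\to K$ is an equivalence. At an isolated fixed point this follows from Lemmas~\ref{lem:labels} and~\ref{lem:linear}. At a fixed surface, $Q\cong U\times Q_v$, so $\cG(v)$ is the group of germs of smooth maps $U\to K$, and we contract $U$ radially. Now consider the commutative square
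\[
\begin{array}{ccc}
\cG(\Delta)&\longrightarrow&K\\
\downarrow&&\downarrow\\
\cH(\Delta)&\longrightarrow&\Homeo(X_v,S_v).
\end{array}
\]
By Theorem~\ref{thm:comparison} and Lemma~\ref{lem:Hstalk}, both vertical homomorphisms are onto on $\pi_0$, and the map of their homotopy fibres is the equivalence $\cT(\Delta)\to\cT(v)$. So the square is homotopy cartesian. Its lower map is a fibration, by Lemmas~\ref{lem:flexible} and~\ref{lem:Hstalk}. With Proposition~\ref{prop:moser}, it follows that $G$ maps by an equivalence of simplicial groups to the strict pullback
\[
\widehat G=\{(h,k)\in\cH(\Delta)\times K\mid h_v=k|_\Sigma\}.
\]

Let $\cB$ be the topological group of pairs $(h,k)$ with $k\in K$ and $h:\Delta\to\Homeo^+(\Sigma)$ continuous, such that $h_v=k|_\Sigma$. Then $\cB=\cB_1\rtimes K\simeq K$. The group $\cB\times A$ acts on $\cP$. A triple $(h,k,a)$ fixes $f_M$ exactly when $h$, as a homeomorphism of $X$, restricts to $a$ on $S$. So the stabilizer of $f_M$ is $\widehat G$.

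By Lemma~\ref{lem:sections}, the orbits of $\cB_1$ are open. They are path connected, so they are the path components of $\cP$. Hence the orbit of $f_M$ under $\cB\times A$ is $\cP_M$. By the same lemma, $\cB\times A\to\cP_M$ is a principal $\widehat G$-bundle. Therefore
\[
BG\simeq B\widehat G\simeq(\cP_M)_{h(\cB\times A)}\simeq(\cP_M)_{h(K\times A)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:compact}
In genus zero we may, and will, take $K$ compact. If $\Phi^{-1}(v)$ is a sphere, choose a connection on $Q_v$ with $\SO(3)$-invariant curvature. The automorphisms that preserve it and cover rotations form a central extension of $\SO(3)$ by $T$. This subgroup is equivalent to $K$, because $\Diff^+(S^2)\simeq\SO(3)$ and $C^\infty(S^2,T)\simeq T$.
\end{remark}

\subsection{When the genus is positive}

\begin{thm}\label{thm:genus}
Suppose the genus is positive. Then $T\hookrightarrow G_0$ is an equivalence, unless $\Sigma$ is a torus, $S=\emptyset$ and $Q_v$ is trivial. In that case $G_0\simeq T\times T^2$.
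\end{thm}

\begin{proof}
By Lemma~\ref{lem:Hstalk} and Theorem~\ref{thm:surfaces}, $\pi_k\cH(\alpha)=0$ for $k\geq2$, and $\pi_1\cH(\alpha)$ injects into $\pi_1\Homeo^+(\Sigma)$. The group $\pi_1\cH(\alpha)$ vanishes if the genus is at least two or if $S_\alpha\neq\emptyset$. Moreover, the image in $\pi_1\Homeo^+(\Sigma)$ of a class in $\pi_1\cH(\Delta)$ does not depend on $\alpha$. So if the genus is at least two or $S\neq\emptyset$, Lemma~\ref{lem:global}(2) gives $\pi_k\cH(\Delta)=0$ for all $k\geq1$. Theorem~\ref{thm:comparison} and Lemma~\ref{lem:flexible} then show that $T\hookrightarrow G_0$ is an equivalence.

If $\Sigma$ is a torus and $S=\emptyset$, then $G\to K$ is an equivalence by Theorem~\ref{thm:main}. In the fibration $C^\infty(\Sigma,T)\to K\to\Diff^+(\Sigma)$, the boundary map
\[
H_1(\Sigma;\Z)=\pi_1\Diff^+(\Sigma)\to H^1(\Sigma;\Lambda)
\]
is, up to sign, contraction with $c_1(Q_v)$. One sees this by pulling $Q_v$ back under a loop of translations $S^1\times\Sigma\to\Sigma$. If $c_1(Q_v)\neq0$, the boundary map is injective and $K_0\simeq T$. Otherwise $K=C^\infty(\Sigma,T)\rtimes\Diff^+(\Sigma)$ and $K_0\simeq T\times T^2$.
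\end{proof}

\subsection{A family of actions of genus zero}
Let $m=n-1$ and consider the polytope
\[
\big\{(x,y)\in\R^m\times\R\ \big|\ |x_i|\leq i+1,\quad \max(1,|x_1|,\dots,|x_m|)\leq y\leq m+2\big\}.
\]
For $m=2$ it is the polytope of \cite[Example 1.11]{KT3}. Up to sign, its facet normals are $e_i$, $e_y$ and $e_y-e_i$. Regard these as edges of a graph with vertices $0,1,\dots,m,y$. If the facets through one point contained a cycle, then $y$ would take two of the distinct values $1,2,\dots,m+2$ there. So they form a forest, and their normals are part of a basis of $\Z^n$. The polytope is thus Delzant. Let $M_n$ be its toric manifold, with the action of the subtorus $T$ whose moment map is $x$.

\begin{thm}\label{thm:loops}
As a space, $\Symp^T(M_n)\simeq T^n\times\Omega^{n-1}S^2$. Its group of components is $\pi_{n-1}(S^2)$.
\end{thm}

\begin{proof}
At a point lying on a facet whose normal involves $e_y$, the vector $\xi$ lists the $y$-components of the inward normals of the facets through the point. All other orbits are ordinary. The top facet meets no lower facet. So the action is tall, and $\pi$ identifies $S$ with the set of $x\in\Delta$ where the maximum of $1,\pm x_1,\dots,\pm x_m$ is attained at least twice. This set retracts radially onto the boundary $S^{m-1}$ of the cube $[-1,1]^m$.

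Since $\pi|_S$ is injective, $A$ is trivial and every map $S\to S^2$ is a painting. The lower facets define a section of $X\to\Delta$ containing $S$, so $f_M$ is nullhomotopic. Hence $\cP_M$ is equivariantly equivalent to the space of nullhomotopic maps $S^{m-1}\to S^2$. The group $K$ is transitive on $S^2$, with stabilizer $T^n$. Evaluation at a base point identifies this mapping space with $K\times_{T^n}\Omega_0^{m-1}S^2$. So $BG\simeq(\Omega_0^{m-1}S^2)_{hT^n}$. The constant map gives a section of the projection to $BT^n$. Looping gives the product decomposition, and the homotopy sequence gives $\pi_1BG=\pi_m(S^2)$.
\end{proof}

\section{Centralizers of Hamiltonian circle actions on $4$-manifolds}\label{sec:four}

\subsection{The interval graph}
Let $n=2$, and let $v$ be the minimum of $\Phi$. Karshon's labelled graph \cite{Ka} has a vertex for each fixed component, placed at its moment value. It has an edge labelled $k$ for each invariant sphere with generic stabilizer $\Z_k$, $k\geq2$. The exceptional orbits are the interior fixed points and the orbits with stabilizer $\Z_k$, $k\geq2$. At an isolated extremum with weights $\pm(p,q)$ we have $\xi=(q,-p)$, and the poles correspond to the two coordinate axes. So $S$ is obtained from Karshon's graph as follows.
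\begin{itemize}
\item Delete the fixed surfaces, and the isolated extrema with weights $\pm(1,1)$.
\item Split each other isolated extremum into two points, one for each weight. Attach an edge labelled $k$ to the point of weight $\pm k$.
\end{itemize}
We call the components of $S$ \emph{strands}. The moment map identifies the $i$-th strand with a closed interval $J_i=[a_i,b_i]$, possibly a point. The weights can be read from Karshon's graph, so $A$ is the automorphism group of that labelled graph. It is a product of symmetric groups permuting identical strands.

Let $\Gamma$ be the graph whose vertices are the strands, in which $i\neq j$ are adjacent when $J_i\cap J_j\neq\emptyset$. Put
\[
\Conf_\Gamma(\Sigma)=\{(y_i)\mid y_i\in\Sigma,\ \ y_i\neq y_j\text{ when $i$ and $j$ are adjacent}\}.
\]
Let $\cC\subset\cP$ be the subspace of paintings that are constant on each strand. If $S_v=\emptyset$, then $\cC=\Conf_\Gamma(\Sigma)$. Otherwise $\cC$ is the subset where the two strands starting at $v$ are placed at their poles.

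\begin{thm}\label{thm:four}
For every effective Hamiltonian circle action on a closed connected $4$-manifold, $\cC$ is connected and
\[
B\Symp^{S^1}(M,\om)\simeq\cC_{h(K\times A)}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\cC$ is connected and that $\cC\hookrightarrow\cP$ is an equivalence. Order the strands so that $a_1\leq a_2\leq\cdots$. Let $\cC_j\subset\cP_j$ be the corresponding spaces for the first $j$ strands. We argue by induction on $j$.

The map $\cP_j\to\cP_{j-1}$ is $\cB_1$-equivariant, so Lemma~\ref{lem:sections} makes it locally trivial, as in \cite{Pa}. The earlier intervals that meet $J_j$ all contain $a_j$, so the corresponding strands are pairwise adjacent. Hence $\cC_j\to\cC_{j-1}$ is locally trivial too, as in \cite{FN}.

Over a point $(y_i)\in\cC_{j-1}$, the fibre of $\cP_j$ consists of the paths $f:J_j\to\Sigma$ with $f(t)\neq y_i$ whenever $i<j$ and $t\leq b_i$. The value $f(a_j)$ is prescribed if $a_j=v$. The homotopy $f(a_j+s(t-a_j))$ preserves these conditions, and it retracts the fibre onto the constant paths. These form the fibre of $\cC_j$, which is a point or the complement of a finite set in $\Sigma$. This completes the induction.
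\end{proof}

\subsection{Homotopy type of the centralizers}
Let $c$ be the number of components of $\Gamma$, let $r$ be the number of those that are trees, and let $\Gamma_1,\dots,\Gamma_s$ be the others. In genus zero, put $\cM_i=\Conf_{\Gamma_i}(S^2)/\PSL_2(\C)$.

\begin{lemma}\label{lem:graph}
For a tree, the projection of the configuration space to any one coordinate is an equivalence onto $S^2$. For the other components,
\[
\Conf_{\Gamma_i}(S^2)\cong\PSL_2(\C)\times\cM_i
\]
equivariantly, and $\cM_i$ is aspherical. The group $\pi_1\cM_i$ is an iterated extension of finitely generated free groups. It is trivial if $\Gamma_i$ has exactly one triangle, and infinite otherwise.
\end{lemma}

\begin{proof}
Forgetting a leaf of a tree is a fibration with fibre $\C$. This proves the first assertion.

An interval graph is chordal, so $\Gamma_i$ contains a triangle. Normalizing the three corresponding points gives the product decomposition. By Dirac's lemma \cite{Di}, a chordal graph that is not complete has two nonadjacent vertices whose neighbourhoods are complete. So we can delete vertices outside the triangle one at a time, each having $d$ pairwise adjacent neighbours when it is deleted. The graph stays connected, so $d\geq1$. Each deletion gives a fibration whose fibre is a sphere with $d$ punctures. This fibre is aspherical, with free fundamental group of rank $d-1$, and the deletion removes $\binom d2$ triangles. The remaining assertions follow.
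\end{proof}

\begin{thm}\label{thm:table}
Consider an effective Hamiltonian circle action on a closed connected $4$-manifold. The homotopy type of the space $G_0$ is given in Table~\ref{table}. In genus zero, the following also hold.
\begin{enumerate}
\item There is an exact sequence
\[
1\to(\Z/2)^{\max(s-1,0)}\times\prod_{i=1}^s\pi_1\cM_i\to\pi_0G\to A\to1 .
\]
So $G$ is connected if and only if $A$ is trivial and $\Gamma$ has at most one triangle. The group $\pi_0G$ is finite if and only if each component of $\Gamma$ has at most one triangle.
\item If $s=0$ and $c\geq1$, then $BG_0\simeq\big((S^2)^{c-1}\big)_{hT^2}$, where $T^2$ rotates all the factors through the circle $T^2/S^1$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
Genus & Conditions & Homotopy type of $G_0$\\
\hline\hline
$0$ & $c\geq1$ & $(S^1)^{r+1}\times(\Omega S^3)^{c-1}$\\
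\hline
$0$ & $c=0$, minimum a sphere of even self-intersection & $S^1\times\SO(3)$\\
\hline
$0$ & $c=0$, all other cases & $\U(2)$\\
\hline
$1$ & $c=0$, minimum of self-intersection zero & $(S^1)^3$\\
\hline
$\geq1$ & all other cases & $S^1$\\
\hline
\end{tabular}
\medskip
\caption{Centralizers of Hamiltonian circle actions on $4$-manifolds}\label{table}
\end{table}

\begin{proof}
The last two rows are Theorem~\ref{thm:genus}, so assume the genus is zero. By Remark~\ref{rmk:compact}, $K$ is $T^2$ if $S_v\neq\emptyset$. It is $S^1\times\SO(3)$ if the minimum is a sphere of even self-intersection, and $\U(2)$ otherwise. If $c=0$, then $G\simeq K$ and we are done. Suppose $c\geq1$.

Let $G'$ be the kernel of $G\to A$. By Theorem~\ref{thm:four}, this homomorphism is onto and $BG'\simeq\cC_{hK}$. Put $\overline K=K/S^1$. If $S_v=\emptyset$, then $\overline K=\SO(3)$. Otherwise $\overline K=S^1$ and $\Conf_\Gamma(S^2)=\PSL_2(\C)\times_{\C^*}\cC$. In both cases
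\[
W:=\cC_{h\overline K}\simeq\Conf_\Gamma(S^2)_{h\PSL_2(\C)}.
\]
The configuration space is a product over the components of $\Gamma$. So Lemma~\ref{lem:graph} gives
\[
W\simeq
\begin{cases}
(S^2)^r\times\SO(3)^{s-1}\times\prod_i\cM_i&\text{if } s\geq1,\\[2pt]
\big((S^2)^{r-1}\big)_{hS^1}&\text{if } s=0.
\end{cases}
\]
In the second case the projection to $BS^1$ has a section, so $\Omega W\simeq S^1\times(\Omega S^2)^{r-1}$. Now $\Omega S^2\simeq S^1\times\Omega S^3$ and $\Omega_0\SO(3)\simeq\Omega S^3$. In both cases, therefore,
\[
\Omega_0W\simeq(S^1)^r\times(\Omega S^3)^{c-1}.
\]

The space $\cC_{hK}$ is the homotopy pullback of $W\to B\overline K\leftarrow BK$. Hence $G'$ is equivalent to the pullback of the circle bundle $K\to\overline K$ under $\Omega W\to\overline K$. The group $H^2(\overline K;\Z)$ is finite and $H^2(\Omega_0W;\Z)$ is torsion free. So this bundle is trivial over $\Omega_0W$, which gives the first row. We also get $\pi_0G'=\pi_1W$, which with Lemma~\ref{lem:graph} proves (1).

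For (2), apply the first assertion of Lemma~\ref{lem:graph} to $\cC_{hK}$. If $K=T^2$, the component of $\Gamma$ containing the two prescribed strands contributes a contractible factor, and each other component contributes a sphere. Otherwise $\cC\simeq(S^2)^c=K\times_{T^2}(S^2)^{c-1}$.
\end{proof}

\begin{remark}
For the actions $S^1(a,b;m)$ on $S^2\times S^2$ and $\CP^2\#\overline{\CP^2}$, the strands can be read from the graphs in \cite[Chapter 2]{CP}. The graph $\Gamma$ is a forest with $c\leq2$. In the notation of \cite{CP}, and for $\lambda>1$, we have $c=2$ exactly when $a=\pm1$, $b\notin\{0,am\}$ and $2\lambda>|2b-am|+\epsilon_m$. Cutting $S^2$ along the equator then exhibits $BG\simeq(S^2)_{hT^2}$ as the homotopy pushout of $BT^2\leftarrow BS^1\to BT^2$. This recovers the homotopy types found in \cite{CP}, together with their group structures.

For new examples, rotate one factor of $S^2\times S^2$ and make $k\geq1$ small equivariant blow-ups on the minimal sphere. If the sizes are distinct, $\Gamma$ has no edges and $G\simeq(S^1)^{k+1}\times(\Omega S^3)^{k-1}$. If they are equal and $k\geq3$, then $\Gamma$ is complete and $G_0\simeq S^1$. In that case Theorem~\ref{thm:four} identifies $\pi_0G$ with the mapping class group of the sphere with $k$ marked points.
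\end{remark}

\appendix
\section{A local-to-global principle}

\begin{lemma}\label{lem:kan}
Suppose the image of a homomorphism of simplicial groups contains every simplex whose initial vertex is the identity. Then the homomorphism is a fibration.
\end{lemma}

\begin{proof}
Every simplex is the product of its (degenerate) initial vertex and a simplex as in the statement. So the image is a union of components of the target. The homomorphism is then a surjection followed by the inclusion of a union of components, and both are fibrations.
\end{proof}

\begin{defn}\label{def:flexible}
Let $\cF$ be a contravariant functor from the nonempty compact convex subsets of $\Delta$ to simplicial groups. We call it \emph{flexible} if the following hold.
\begin{enumerate}
\item[(a)] The restriction maps are fibrations.
\item[(b)] If a hyperplane cuts $E$ into $E'$ and $E''$, then $\cF(E)=\cF(E')\times_{\cF(E'\cap E'')}\cF(E'')$.
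\item[(c)] If $E_1\supset E_2\supset\cdots$ have intersection $\{\alpha\}$, then $\cF(\alpha)=\varinjlim\cF(E_i)$.
\end{enumerate}
\end{defn}

The first part of the next lemma is a form of Gromov's homomorphism theorem \cite[Section 2.2.1]{Gr}. We prove the version that we use.

\begin{lemma}\label{lem:global}
Let $\cF$ and $\cF'$ be flexible.
\begin{enumerate}
\item If a morphism $\cF\to\cF'$ is an equivalence at every point, then it is an equivalence on every $E$.
\item If $\pi_k\cF(\alpha)=0$ for all $\alpha$ and all $k\geq2$, then $\pi_k\cF(E)\to\prod_{\alpha\in E}\pi_k\cF(\alpha)$ is injective for all $E$ and all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d=\dim E$, the case $d=0$ being clear. To \emph{bisect} a $d$-dimensional compact convex set $D\subset E$ is to cut it into $D'$ and $D''$ at the midpoint of the range of one of $d$ fixed affine coordinates on $E$. If the coordinates are used cyclically, any nested sequence of halves shrinks to a point. By (a) and (b), each bisection gives a homotopy pullback square, and $\dim(D'\cap D'')<d$.

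(1) Fix a vertex $y$ of $\cF'(E)$, and let $F(D)$ be the homotopy fibre of $\cF(D)\to\cF'(D)$ over $y|_D$. By induction $F(D'\cap D'')$ is contractible. So $F(D)\to F(D')\times F(D'')$ is an equivalence of Kan complexes. Suppose a map $\partial\sigma^k\to F(E)$, with $k\geq0$, does not extend over $\sigma^k$. Then it fails to extend on one of the two halves, and so on a nested sequence of halves $E_i$ shrinking to a point $\alpha$. But $\varinjlim F(E_i)=F(\alpha)$ is contractible, and an extension in the limit exists at a finite stage. This contradiction shows that $F(E)$ is contractible.

(2) By induction, $\pi_{k+1}\cF(D'\cap D'')=0$ for $k\geq1$. By the Mayer--Vietoris sequence, $\pi_k\cF(D)$ then injects into $\pi_k\cF(D')\times\pi_k\cF(D'')$. A nonzero class thus stays nonzero on a nested sequence of halves. By (c), it is nonzero at their common point.
\end{proof}

\end{document}
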